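\documentclass[a4paper,11pt]{article}
\usepackage[top=3.0cm, bottom=3.0cm, inner=3.0cm, outer=3.0cm, includefoot]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}

\newcommand{\dist}{\mathrm{d}}

\title{Diameter bounds for distance-regular graphs via double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short elementary proof of the diameter bound of Chen and Liu for distance-regular graphs, which was first obtained from long-scale Ollivier Ricci curvature. Summing the triangle inequality over two families of pairs of vertices shows that $b_i-c_i$ drops by a fixed amount every $q$ steps, and the bound follows by telescoping. The proof needs no optimal transport, no matching theorem and no separate argument for $q=1$. The same count also yields a recent extension due to Chen.
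\end{abstract}

\section{Introduction}
A recurring theme in the theory of distance-regular graphs is that a few intersection numbers can control the size of the whole graph \cite{BCN89,DKT,T83,T85}. Neumaier and Penji\'c \cite[Problem 1.1]{NP22} asked how far this control extends to the diameter. Our notation is standard and is recalled in Section \ref{sec:prelim}.

\begin{problem}[\cite{NP22}]\label{prob}
Bound the diameter of a distance-regular graph using only $b_0,\dots,b_{q+1}$ and $c_1,\dots,c_{q+2}$.
\end{problem}

They gave an answer for $q\ge 2$ under the conditions $c_{q+1}>c_q$ and $a_q\le c_{q+1}-c_q$. Chen and Liu \cite{CL24} then found the following bound, which is attained by the Wells graph and by two coset graphs related to the binary Golay code.

\begin{theorem}[{\cite[Theorem 1.3]{CL24}}]\label{main}
Suppose that a distance-regular graph $G$ of diameter $d$ satisfies
\begin{equation}\label{hyp}
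a_{q-1}=0,\qquad c_{q+1}>c_q,\qquad c_{q+1}\ge a_q
\end{equation}
for some integer $q$ with $1\le q\le d-1$, and put
\[
M=\left\lceil\frac{a_q(c_{q+1}-a_q)}{c_{q+1}-c_q}\right\rceil,\qquad K=2c_q+M .
\]
Then every integer $p$ with $0\le p\le d$ satisfies
\begin{equation}\label{bound1}
d\le\max_{0\le r\le q-1}\left\{\left\lfloor\frac{b_p-c_p+b_r-c_r}{K}\right\rfloor q+p+r\right\}.
\end{equation}
\end{theorem}

A companion bound does not involve the numbers $b_r$ and $c_r$.

\begin{theorem}[{\cite[Theorem 1.5]{CL24}}]\label{main2}
In the setting of Theorem \ref{main}, we also have
\begin{equation}\label{bound2}
d\le 2p-1+\max\left\{0,\left(\left\lfloor\frac{2(b_p-c_p)}{K}\right\rfloor+1\right)q\right\}.
\end{equation}
\end{theorem}

The proof in \cite{CL24} estimates the long-scale Ollivier Ricci curvature of $G$. For $q\ge2$ it applies K\"onig's theorem to three auxiliary bipartite graphs, one of them a multigraph built from a matching of another. The matchings are assembled into a transport plan, and the resulting Wasserstein estimates are chained along a geodesic. The case $q=1$ needs a fourth auxiliary graph, taken from \cite{CHLZ24}. More recently, Chen \cite[Theorem 1.8]{C26} removed the assumption $a_{q-1}=0$ for $q\ge2$ at the cost of a correction term, again by means of long-scale curvature.

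In this paper, we prove Theorems \ref{main} and \ref{main2} from the definition of a distance-regular graph and the triangle inequality alone. We show that
\begin{equation}\label{drop}
(b_i-c_i)-(b_{i+q}-c_{i+q})\ge K\qquad(0\le i\le d-q).
\end{equation}
The left side equals $2c_q+\alpha+\beta$ for two naturally defined integers $\alpha$ and $\beta$. Double counting gives two linear inequalities for them, and \eqref{drop} is a nonnegative combination of the two, rounded up.

\begin{remark}
The following ideas come from earlier work.
\begin{itemize}
\item[(i)] Bounding the diameter through the decrease of $b_i-c_i$ goes back to Terwilliger \cite{T85}, who showed that it falls by at least $a_1+2$ at each step if $G$ has an induced quadrangle; see also \cite[Section 5.2]{BCN89}. Counts between the neighborhoods of two vertices are likewise classical \cite{T83,BCN89}.
\item[(ii)] The local counts in Lemma \ref{table} appear in \cite[Section 4]{CL24}, where they serve to check that the auxiliary graphs are regular. We reprove them below.
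\item[(iii)] Summing a distance function over neighborhoods is the viewpoint dual to optimal transport, as in the Laplacian comparison theorem of M\"unch and Wojciechowski \cite{MW19}. By this duality, \eqref{drop} can also be deduced from \cite[Theorem 4.2]{CL24}. Our contribution is its direct proof.
\end{itemize}
\end{remark}

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:diam} turns \eqref{drop} into diameter bounds. In Section \ref{sec:proof}, we prove \eqref{drop}, and with it Theorems \ref{main} and \ref{main2}. Section \ref{sec:further}, which is not needed for these theorems, derives Chen's extension from the same count.

\section{Preliminaries}\label{sec:prelim}
We write $\dist(x,y)$ for the distance between two vertices of a connected graph, and $x\sim y$ for adjacency. A connected graph $G$ of finite diameter $d$ is \emph{distance-regular} if there are integers $c_i,a_i,b_i$ $(0\le i\le d)$ with the following property: whenever $\dist(z,x)=i$, the vertex $x$ has exactly $c_i$, $a_i$ and $b_i$ neighbors at distance $i-1$, $i$ and $i+1$ from $z$, respectively. Note that $a_0=0$ and that $c_i\ge1$ for $i\ge1$.

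We put $\sigma_i:=b_i-c_i$. Directly from the definition,
\begin{equation}\label{sigma}
\sigma_i=\sum_{v\sim x}\bigl(\dist(z,v)-i\bigr)\qquad\text{whenever }\dist(z,x)=i.
\end{equation}
The next fact is standard; see \cite[Proposition 4.1.6]{BCN89}.

\begin{lemma}\label{ends}
If $i,j\ge0$ and $i+j\le d$, then $\sigma_i+\sigma_j\ge0$.
\end{lemma}
\begin{proof}
Take $z,x,y$ with $\dist(z,x)=i$, $\dist(x,y)=j$ and $\dist(z,y)=i+j$. Sum the inequality $\dist(z,v)+\dist(y,v)\ge i+j$ over all $v\sim x$ and use \eqref{sigma}.
\end{proof}

\section{Intersection numbers and diameter}\label{sec:diam}
Lemma \ref{ends} limits how often the sequence $(\sigma_i)$ can drop by a fixed amount.

\begin{theorem}\label{telescope}
Let $G$ be a distance-regular graph of diameter $d$, and let $q$ and $K$ be any positive integers for which \eqref{drop} holds. Then \eqref{bound1} and \eqref{bound2} hold for $0\le p\le d$.
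\end{theorem}
\begin{proof}
If $l,s\ge0$ are integers with $p+lq+s\le d$, then \eqref{drop} and Lemma \ref{ends} give $\sigma_p-lK\ge\sigma_{p+lq}\ge-\sigma_s$. Hence
\begin{equation}\label{l}
l\le\left\lfloor\frac{\sigma_p+\sigma_s}{K}\right\rfloor .
\end{equation}
For \eqref{bound1}, write $d=p+lq+r$ with $l\ge0$ and $0\le r\le q-1$, and take $s=r$ in \eqref{l}. For \eqref{bound2}, we may assume $d\ge2p$. Choose $l\ge0$ with $2p+lq\le d\le 2p-1+(l+1)q$, and take $s=p$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{main2}}\label{sec:proof}
By Theorem \ref{telescope}, both results follow from the next statement.

\begin{theorem}\label{growth}
In the setting of Theorem \ref{main}, we have $\sigma_i-\sigma_{i+q}\ge 2c_q+M$ for $0\le i\le d-q$.
\end{theorem}

Given vertices $x,y$ at distance $q$, let $C_x$, $A_x$ and $B_x$ be the sets of neighbors of $x$ at distance $q-1$, $q$ and $q+1$ from $y$, respectively. Define $C_y,A_y,B_y$ by exchanging $x$ and $y$, and put $X=A_x\cup B_x$ and $Y=A_y\cup B_y$.

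\begin{lemma}\label{table}
Assume $a_{q-1}=0$. For $v\in X$, the numbers of vertices $u\in Y$ at distance $q-1$ and $q$ from $v$ are
\[
\begin{array}{c|cc}
 & \dist(v,u)=q-1 & \dist(v,u)=q\\ \hline
v\in A_x & c_q & a_q-c_q\\
v\in B_x & 0 & c_{q+1}-c_q
\end{array}
\]
The same holds with the roles of $x$ and $y$ exchanged.
\end{lemma}
\begin{proof}
For $u\in C_y$ we have $q-1\le\dist(v,y)-1\le\dist(v,u)\le 1+\dist(x,u)=q$. Since $a_{q-1}=0$, the adjacent vertices $v$ and $x$ are not both at distance $q-1$ from $u$. So all $c_q$ vertices of $C_y$ are at distance $q$ from $v$. Among all neighbors of $y$, the numbers at distance $q-1$ and $q$ from $v$ are $c_q$ and $a_q$ if $v\in A_x$, and $0$ and $c_{q+1}$ if $v\in B_x$. Discarding $C_y$ gives the table.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Take $z,x,y$ with $\dist(z,x)=i$, $\dist(x,y)=q$ and $\dist(z,y)=i+q$. For $v\sim x$ and $u\sim y$, put
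\[
g(v)=\dist(z,v)-i,\qquad h(u)=\dist(z,u)-(i+q).
\]
These numbers lie in $\{-1,0,1\}$, and the triangle inequality for $z,v,u$ reads
\begin{equation}\label{tri}
g(v)-h(u)\ge q-\dist(v,u).
\end{equation}
Define the integers
\[
\alpha=\sum_{v\in A_x}g(v)-\sum_{u\in A_y}h(u),\qquad
\beta=\sum_{v\in B_x}g(v)-\sum_{u\in B_y}h(u).
\]
The vertices of $C_x$ and $C_y$ lie on geodesics from $z$ to $y$ through $x$, so $g=1$ on $C_x$ and $h=-1$ on $C_y$. Thus \eqref{sigma} gives
\begin{equation}\label{split}
\sigma_i-\sigma_{i+q}=2c_q+\alpha+\beta .
\end{equation}

Sum \eqref{tri} over the $a_qc_q$ pairs $(v,u)\in X\times Y$ at distance $q-1$, and separately over the pairs in $X\times Y$ at distance $q$. Lemma \ref{table} says how often each $g(v)$ and each $h(u)$ occurs, and we obtain
\begin{equation}\label{two}
c_q\,\alpha\ge a_qc_q,\qquad (a_q-c_q)\,\alpha+(c_{q+1}-c_q)\,\beta\ge0 .
\end{equation}
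The first inequality gives $\alpha\ge a_q$. Using the second one and $c_{q+1}\ge a_q$, we get
\[
(c_{q+1}-c_q)(\alpha+\beta)\ge(c_{q+1}-a_q)\,\alpha\ge(c_{q+1}-a_q)\,a_q .
\]
Since $c_{q+1}>c_q$ and $\alpha+\beta$ is an integer, it follows that $\alpha+\beta\ge M$. Now apply \eqref{split}.
\end{proof}

\begin{remark}
When $q=1$, the pairs at distance $q-1$ are the pairs $(v,v)$ with $v$ adjacent to both $x$ and $y$, and the proof applies as written. Theorem \ref{growth} is sharp for all $q$ and $i$: the $k$-cube has $a_j=0$, $c_j=j$ and $\sigma_j=k-2j$, so both sides equal $2q$.
\end{remark}

\section{Further applications}\label{sec:further}
The assumption $a_{q-1}=0$ entered only through the first row of the table in Lemma \ref{table}. Keeping track of the error in that row gives Chen's extension. The statement is his, and we claim no priority for the local estimate behind it.

\begin{theorem}[{\cite[Theorem 1.8]{C26}}]\label{ext}
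Let $G$ be a distance-regular graph of diameter $d$. Assume that $2\le q\le d-1$, $c_{q+1}>c_q$ and $c_{q+1}\ge a_q$, and that
\[
\gamma:=2c_q+\frac{a_q(c_{q+1}-a_q)-\min\{a_q,a_{q-1}\}\bigl(c_q+|c_{q+1}-c_q-a_q|\bigr)}{c_{q+1}-c_q}>0 .
\]
Then \eqref{bound1} and \eqref{bound2} hold with $K=\lceil\gamma\rceil$ for $0\le p\le d$.
\end{theorem}
\begin{proof}
We keep the notation of Section \ref{sec:proof}; relations \eqref{tri} and \eqref{split} remain valid. For $v\in A_x$, let $m(v)$ be the number of vertices of $C_y$ at distance $q-1$ from $v$, and define $m'(u)$ for $u\in A_y$ symmetrically. The entries in the first row of the table become $c_q-m(v)$ and $a_q-c_q+m(v)$, and the second row is unchanged.

Put $n=\sum_{v\in A_x}m(v)$. Each $v\in A_x$ contributes at most $c_q$ to this sum, and each vertex of $C_y$ is counted at most $a_{q-1}$ times. Therefore $n\le c_q\min\{a_q,a_{q-1}\}$. There are $a_qc_q-n$ pairs in $X\times Y$ at distance $q-1$, and counting them from the side of $y$ shows that $\sum_{u\in A_y}m'(u)=n$ as well. By the triangle inequality, $g\in\{0,1\}$ on $A_x$ and $h\in\{-1,0\}$ on $A_y$. Hence
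\[
\eta:=\sum_{v\in A_x}m(v)g(v)-\sum_{u\in A_y}m'(u)h(u)
\]
satisfies $0\le\eta\le 2n$. The two sums that gave \eqref{two} now give
\[
c_q\,\alpha-\eta\ge a_qc_q-n,\qquad (a_q-c_q)\,\alpha+(c_{q+1}-c_q)\,\beta+\eta\ge0 .
\]
Multiply the first inequality by $t:=(c_{q+1}-a_q)/c_q\ge0$ and add the second. This yields
\begin{align*}
(c_{q+1}-c_q)(\alpha+\beta)&\ge a_q(c_{q+1}-a_q)-n+(t-1)(\eta-n)\\
&\ge a_q(c_{q+1}-a_q)-n\bigl(1+|t-1|\bigr).
\end{align*}
By \eqref{split} and the bound on $n$, the integer $\sigma_i-\sigma_{i+q}$ is at least $\gamma$, and so at least $\lceil\gamma\rceil$. Theorem \ref{telescope} finishes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCN89} A. E. Brouwer, A. M. Cohen and A. Neumaier, Distance-regular graphs, Springer-Verlag, 1989.
\bibitem{C26} K. Chen, Diameter bounds and finiteness of graphs from local intersection data, arXiv:2610.36620, 2026.
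\bibitem{CHLZ24} K. Chen, C. Hu, S. Liu and H. Zhang, Ricci curvature, diameter and eigenvalues of amply regular graphs, arXiv:2410.21055, 2024.
\bibitem{CL24} K. Chen and S. Liu, Diameter bounds for distance-regular graphs via long-scale Ollivier Ricci curvature, arXiv:2412.18480, 2024.
\bibitem{DKT} E. R. van Dam, J. H. Koolen and H. Tanaka, Distance-regular graphs, Electron. J. Combin., Dynamic Survey DS22, 2016.
\bibitem{MW19} F. M\"unch and R. K. Wojciechowski, Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds, Adv. Math. 356 (2019), 106759.
\bibitem{NP22} A. Neumaier and S. Penji\'c, On bounding the diameter of a distance-regular graph, Combinatorica 42 (2022), no. 2, 237--251.
\bibitem{T83} P. Terwilliger, Distance-regular graphs and $(s,c,a,k)$-graphs, J. Comb. Theory Ser. B 34 (1983), 151--164.
\bibitem{T85} P. Terwilliger, Distance-regular graphs with girth 3 or 4: I, J. Comb. Theory Ser. B 39 (1985), 265--281.
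\end{thebibliography}
\end{document}
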